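\documentclass[12pt]{article}
\usepackage[a4paper, total={15cm, 21cm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{A uniform Tits alternative for entire functions with bounded singular set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that two transcendental entire functions with bounded singular set either generate a free semigroup, or have iterates $u,v$ with $u\circ v=u\circ u$ and $v\circ u=v\circ v$. A finitely generated semigroup of such functions has linear growth unless two of its generators are free. This gives a uniform Tits alternative for the Eremenko--Lyubich class, and solves the Day--von Neumann problem for its finitely generated subsemigroups.
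\end{abstract}

\section{Introduction}

Let $f$ be a transcendental entire function. Its \textit{singular set} $\Sing(f)$ is the closure of the set of its critical values and finite asymptotic values; $f$ is a covering over the complement of this set. The \textit{Eremenko--Lyubich class} $\B$ consists of those $f$ for which $\Sing(f)$ is bounded \cite{EL92}. It contains $\exp$, $\sin$ and $\cos$, and it is a semigroup under composition, which we write as juxtaposition. Which relations can hold in this semigroup, and does it satisfy a Tits alternative?\bigskip

For rational functions the alternative is known. Bell, Huang, Peng and Tucker \cite{BHPT24} proved that a finitely generated semigroup of complex rational functions has polynomially bounded growth or contains a free semigroup of rank $2$. Pakovich \cite{Pak22} related this to amenability, and Beaumont \cite{Bea25} made the alternative uniform. These proofs rely on the finiteness of the degree and, in \cite{BHPT24,Bea25}, on arithmetic heights.

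In the transcendental case, the closest work is that of Cabrera, Dom\'inguez and Makienko \cite{CDM24}. They study amenability and free subsemigroups for entire functions, and obtain results under extra hypotheses such as a common fixed point. Other work concerns particular relations. For example, commuting functions in $\B$ have the same Julia set (\cite{BH99}, see also \cite{BRS16}), and the equation $wu=wv$ has been solved for periodic $w$ \cite{WV26}. To our knowledge, no Tits alternative has been proved even for functions with finitely many singular values.\bigskip

We write $J(f)$ for the Julia set of $f$, and $I(f)$ for the set of points whose orbits tend to infinity. Two functions are \textit{independent} if they freely generate a free semigroup of rank $2$. Our first result describes all pairs in $\B$ that satisfy a relation.

\begin{theorem}
\label{pairs}
Let $f,g\in\B$. Either $f$ and $g$ are independent, or there are $p,q\geq1$ such that
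\[f^{p}g^{q}=f^{2p}\quad\text{and}\quad g^{q}f^{p}=g^{2q}.\]
In the second case, $I(f)=I(g)$ and $J(f)=J(g)$.
\end{theorem}

Relations of this form were found by Levin for rational functions with a common Julia set \cite{Lev90,LP97}. Note that in the first case of the theorem there is no need to pass to iterates.\bigskip

Let $S$ be a semigroup generated by a finite set $F$. It has \textit{linear growth} if $\#(F\cup\cdots\cup F^{n})$ lies between two positive multiples of $n$; this does not depend on $F$. It is \textit{right amenable} if $\ell^{\infty}(S)$ has a mean invariant under right translations. The Day--von Neumann problem for a class of semigroups asks whether free subsemigroups are the only obstruction to amenability.

\begin{theorem}
\label{tits}
Let $S$ be generated by a non-empty finite set $F\subset\B$. The following are equivalent:
\begin{enumerate}
\item[(a)] $S$ has linear growth;
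\item[(b)] $S$ contains no free semigroup of rank $2$;
\item[(c)] no two elements of $F$ are independent;
\item[(d)] $S$ is right amenable;
\item[(e)] $Su\cap Sv\neq\varnothing$ for all $u,v\in S$.
\end{enumerate}
In particular, if $S$ does not have linear growth, then $\#F^{n}\geq2^{n}$ for every finite generating set $F$ and every $n$.
\end{theorem}

The proof replaces arithmetic heights by a function that measures the speed of escape to infinity. In Section \ref{sec:pp}, a ping-pong argument shows that functions satisfying a relation have the same rapidly escaping points. In Section \ref{sec:h}, we deduce that they share a canonical height, and that the local symmetries of this height are discrete. Section \ref{sec:comp} turns inequalities between heights into factorizations, which are used in Section \ref{sec:proof} to count the elements of $S$. Standard facts on iteration can be found in \cite{Ber93}.

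\section{A ping-pong lemma for escaping sets}
\label{sec:pp}

From now on, $F\subset\B$ is a finite set, $S$ is the semigroup it generates, and $S^{1}=S\cup\{\id\}$. We write $D(r)$ for the closed disc of radius $r$ about $0$, and $B(\zeta,r)$ for the open disc of radius $r$ about $\zeta$. All circles are centred at $0$. For a compact set $K$, let $|K|=\max_{z\in K}|z|$, and let $M(r,w)=|w(D(r))|$.

\paragraph{Inverse branches.} Fix $\rho_{0}\geq1$ such that $\Sing(s)\cup\{s(0)\}\subset B(0,\rho_{0}/2)$ for all $s\in F$. Suppose that $s\in F$ and $s(e^{\xi_{0}})=e^{\zeta_{0}}$ with $\re\zeta_{0}>\log\rho_{0}$. By \cite[\S2, Lemma 1]{EL92}, there is a univalent map $\psi$ on $\{\re\zeta>\log\rho_{0}\}$ with $\psi(\zeta_{0})=\xi_{0}$, $s(e^{\psi(\zeta)})=e^{\zeta}$ and
\begin{equation}
\label{EL}
|\psi'(\zeta)|\leq\frac{4\pi}{\re\zeta-\log\rho_{0}}.
\end{equation}
In particular, $|\psi'|\leq1/4$ where $\re\zeta\geq\log\rho_{0}+16\pi$.

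By Koebe's theorem, there is $L_{0}>5$ such that every univalent map $\Psi$ on $B(0,L_{0})$ with $\Psi(0)=0$ satisfies $|\Psi(\zeta)-\Psi'(0)\zeta|\leq|\Psi'(0)|/2$ for $|\zeta|\leq4$. For transcendental $s$, both $M(r,s)/r$ and $M(2r,s)/M(r,s)$ tend to infinity. We may therefore fix $R$ such that $\log(R/4)\geq\log\rho_{0}+16\pi+L_{0}$ and
\begin{equation}
\label{R}
M(r,s)\geq16r,\qquad M(2r,s)>4M(r,s)\qquad(s\in F,\ r\geq R/4).
\end{equation}

\begin{lemma}
\label{branch}
Let $w=s_{n}\cdots s_{1}$ with $s_{j}\in F$. Let $z_{0},\ldots,z_{n}$ satisfy $z_{j}=s_{j}(z_{j-1})$ and $|z_{j}|\geq e^{j}R/4$. There is a univalent map $\Psi$ on $B(0,L_{0}+n)$ such that
\[\Psi(0)=0,\qquad|\Psi'|\leq4^{-n},\qquad w(z_{0}e^{\Psi(\zeta)})=z_{n}e^{\zeta}.\]
\end{lemma}

\begin{proof}
Choose logarithms $\zeta_{j}$ of $z_{j}$. The branch $\psi_{j}$ for $s_{j}$ sending $\zeta_{j}$ to $\zeta_{j-1}$ has derivative at most $1/4$ on $B(\zeta_{j},L_{0}+j)$. It therefore maps this disc into $B(\zeta_{j-1},L_{0}+j-1)$. Take $\Psi(\zeta)=\psi_{1}\cdots\psi_{n}(\zeta_{n}+\zeta)-\zeta_{0}$.
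\end{proof}

\begin{lemma}
\label{round}
Let $r\geq R$ and let $w$ be a product of $n\geq0$ elements of $F$. Then $M(r,w)\geq8^{n}r$, and $w(D(r))$ contains the circle of radius $M(r,w)/2$. Moreover, $M(r',w)\geq e^{n}M(r,w)$ whenever $\log(r'/r)\geq n4^{-n}$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being clear. Write $w=s_{n}\cdots s_{1}$ and $m_{j}=M(r,s_{j}\cdots s_{1})$. Choose $z_{0}$ with $|z_{0}|=r$ and $|w(z_{0})|=m_{n}$, and let $z_{j}=s_{j}(z_{j-1})$. For $j<n$, the induction hypothesis gives $m_{j+1}\geq M(m_{j}/2,s_{j+1})\geq8m_{j}$ and $m_{n}\geq M(m_{j}/2,s_{n}\cdots s_{j+1})$. Hence $|z_{j}|\geq m_{j}/2$, and Lemma \ref{branch} applies.

By the choice of $z_{0}$, the inequality $\re\Psi(\zeta)\leq0$ implies $\re\zeta\leq0$. Thus $\Psi'(0)>0$. For $\zeta=-\log2+iy$ with $|y|\leq\pi$, we obtain $\re\Psi(\zeta)\leq\Psi'(0)(1/2-\log2)<0$. So $w(D(r))$ contains the circle of radius $m_{n}/2$. The last assertion follows by taking $\zeta=n$.
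\end{proof}

\paragraph{The contractions.} Let $\KK=\{w(D(r));\;r\geq R,\ w\in S^{1}\}$. For $K\in\KK$, put $E(K)=\{|z|\geq|K|/4\}$. By Lemma \ref{round},
\begin{equation}
\label{sandwich}
M(|K|/2,s)\leq|s(K)|\leq M(|K|,s)\qquad(s\in F,\ K\in\KK).
\end{equation}
Together with (\ref{R}), this gives $s^{-1}(E(s(K)))\subset E(K)$.

Equip $\C^{*}$ with the metric $|dz|/|z|$, and let $d_{H}$ be the associated Hausdorff distance. Let $\mathcal{H}$ be the set of families $Y=(Y(K))_{K\in\KK}$ of closed sets $Y(K)\subset E(K)$ such that $\sup_{K}d_{H}(Y(K),E(K))<\infty$. It is a complete metric space for the distance $\sup_{K}d_{H}(Y(K),Y'(K))$. For $w\in S^{1}$, define
\[(\Theta_{w}Y)(K)=w^{-1}\big(Y(w(K))\big).\]
This depends only on the function $w$, and $\Theta_{uw}=\Theta_{w}\Theta_{u}$.

By the maximum principle, $(\Theta_{w}E)(K)$ meets every circle of radius at least $|K|$. Hence $\Theta_{w}E$ is within distance $\pi+\log4$ of $E$. For $s\in F$, a geodesic segment in $E(s(K))$ lifts under $s$ to paths that are at least four times shorter, by (\ref{EL}). So $\Theta_{s}$ is a contraction of $\mathcal{H}$ with ratio $1/4$. Its fixed point is the limit of the decreasing sequence $\Theta_{s}^{n}E$, namely
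\[X^{s}(K)=\{z;\;|s^{n}(z)|\geq|s^{n}(K)|/4\text{ for all }n\geq0\}.\]
By compactness, $X^{s}(K)$ also meets every circle of radius at least $|K|$.

We will study the following condition on an element $f\in F$:
\begin{equation}
\tag{$*$}
\text{for every }s\in F,\text{ there are }u,v\in S^{1}\text{ such that }uf=vs.
\end{equation}
The next statement is a version of the ping-pong lemma for contractions in \cite[Proposition 2.1]{Bea25}; see also \cite{BH85}. We give a direct proof, since our maps need not be injective.

\begin{proposition}
\label{pingpong}
If $(*)$ holds, then $X^{s}=X^{f}$ for all $s\in F$.
\end{proposition}

\begin{proof}
There is a non-empty compact set $\mathcal{A}\subset\mathcal{H}$ with $\mathcal{A}=\bigcup_{s\in F}\Theta_{s}(\mathcal{A})$ \cite{Hut81}. A relation $uf=vs$ gives $\Theta_{f}\Theta_{u}=\Theta_{s}\Theta_{v}$, so every $\Theta_{s}(\mathcal{A})$ meets $\Theta_{f}(\mathcal{A})$. Therefore $\mathrm{diam}(\mathcal{A})\leq\frac{3}{4}\mathrm{diam}(\mathcal{A})$, and $\mathcal{A}$ is a single point fixed by all the $\Theta_{s}$.
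\end{proof}

\section{Canonical heights and their symmetries}
\label{sec:h}

Fix $f\in F$ and write $X=X^{f}$. We do not assume $(*)$ until Proposition \ref{invariant}.

\paragraph{Heights.} We first show that the sets $X(K)$ form a one-parameter family. They are a variant of the levels of the fast escaping set \cite{BH99,RS12}.

For $K,K'\in\KK$, write $K<K'$ if $|f^{n}(K')|>4|f^{n}(K)|$ for some $n\geq0$. By (\ref{R}) and (\ref{sandwich}), this inequality then persists for larger $n$, and $|f^{n}(K')|/|f^{n}(K)|\to\infty$. In the same way, $z\notin X(K)$ if and only if $|f^{n}(z)|/|f^{n}(K)|\to0$.

If neither $K<K'$ nor $K'<K$, write $K\asymp K'$. This is an equivalence relation preserved by $f$, and it implies $X(K)=X(K')$. If $K<K'$, then $X(K')\subset X(K)$ and the difference is infinite. Indeed, for $n$ as above, it contains the $f^{n}$-preimages of all $y\in X(f^{n}(K))$ with $|f^{n}(K)|\leq|y|<|f^{n}(K')|/4$.

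For $t\geq\log R$, put $X_{t}=X(D(e^{t}))$. By Lemma \ref{round}, $D(e^{t})<D(e^{t'})$ when $t<t'$. Let $s\in F$. The conditions $D(e^{x})<s(D(e^{t}))$ and $s(D(e^{t}))<D(e^{x})$ are incompatible and open in $(x,t)$. The first holds for $x=\log R$ and the second for large $x$. Hence there is a unique $x=\mu_{s}(t)$ with $D(e^{x})\asymp s(D(e^{t}))$, and it depends continuously on $t$. We have
\begin{equation}
\label{mu}
|\mu_{s}(t)-\log M(e^{t},s)|\leq\log4,\qquad\mu_{s}(t)\geq t+1\qquad(t\geq\log R).
\end{equation}
If $\Theta_{s}X=X$, then $s^{-1}(X_{\mu_{s}(t)})=X_{t}$, so $\mu_{s}$ is strictly increasing. This applies to $s=f$.

Extend $\mu_{f}$ in any way to an increasing homeomorphism of $\R$ without fixed points. For $t\in\R$, put $X_{t}=f^{-n}(X_{\mu_{f}^{n}(t)})$ with $n$ large. The \textit{canonical height} of $f$ is
\[h:\C\to[-\infty,+\infty),\qquad h(z)=\sup\{t;\;z\in X_{t}\}.\]
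The inequalities defining $X_{t}$ for large $t$ depend continuously on $t$, so $X_{t}=\{h\geq t\}$ for all $t$. Thus $h$ is upper semicontinuous and $h\circ f=\mu_{f}\circ h$. Here and below, homeomorphisms of $\R$ are increasing and are extended to fix $-\infty$. The set $X_{t}\setminus X_{t'}$ is infinite when $t<t'$. By Picard's theorem, $w^{-1}(X_{t})$ therefore determines $t$ for any non-constant entire $w$.

\begin{lemma}
\label{height}
The canonical height has the following properties.
\begin{enumerate}
\item[(H1)] Let $t\geq\log R$. The circle of radius $e^{t}$ meets $X_{t}$, and $|z|>e^{t-2}$ on $X_{t}$. In particular, $h<t+2$ on $D(e^{t})$.
\item[(H2)] The set $A=\{h>-\infty\}$ lies in $I(f)$, has closure $J(f)$ and has empty interior.
\item[(H3)] Every neighbourhood of a point $z\in A$ contains a point $z'$ with $h(z')>h(z)$.
\item[(H4)] We have $\mu_{f}(t)/t\to\infty$ as $t\to+\infty$. If $x<y$, then $\mu_{f}^{k}(y)/\mu_{f}^{k}(x)\to\infty$ as $k\to\infty$.
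\end{enumerate}
\end{lemma}

\begin{proof}
Property (H1) holds by construction. Clearly $A\subset I(f)$, and $I(f)\subset J(f)$ for $f\in\B$ \cite[Theorem 1]{EL92}. Since $A$ is infinite and $f^{-1}(A)=A$, it is dense in $J(f)$. Periodic points are also dense in $J(f)$, which gives (H2).

Since $f$ is open, it suffices to prove (H3) when $h(z)\geq\log R$. Lemma \ref{branch} then applies to the orbit of $z$. For large $n$, it shows that the image under $f^{n}$ of a given neighbourhood of $z$ contains the circle of radius $e^{3}|f^{n}(z)|$. By (H1), this circle contains a point of height greater than $h(f^{n}(z))$.

Let $m(t)=\log M(e^{t},f)-\log\rho_{0}$. Integrating (\ref{EL}) along a horizontal ray, for the branch through a point of maximum modulus, gives
\[m(t+c)\geq e^{c/4\pi}m(t)\qquad(t\geq\log R,\ c\geq0).\]
With (\ref{mu}), this proves the first part of (H4). For the second, we may assume $x\geq\log R$. Since $f^{k}(D(e^{x}))\asymp D(\exp\mu_{f}^{k}(x))$, and likewise for $y$, Lemma \ref{round} gives $\mu_{f}^{k}(y)-\mu_{f}^{k}(x)\to\infty$. The same inequality for $m$ now shows that $\mu_{f}^{k+1}(y)/\mu_{f}^{k+1}(x)\to\infty$.
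\end{proof}

\paragraph{Symmetries.} A \textit{symmetry} of $h$ is a non-constant holomorphic map $\tau$ on a plane domain such that $h\circ\tau=\nu\circ h$ for some homeomorphism $\nu$ of $\R$. We prove an analog of Levin's finiteness theorem for symmetries of Julia sets \cite{Lev90}. As in his work, we rescale at periodic points. The end of the proof of Lemma \ref{translation} uses an idea that appears in \cite{EvS11}.

Call $p$ \textit{ordinary} if it is a repelling periodic point of $f$ and $f^{-1}(p)$ is infinite. Ordinary points are dense in the perfect set $J(f)$. If $p$ has period $m$ and multiplier $\lambda$, there is an entire function $\Lambda$ with $\Lambda(0)=p$, $\Lambda'(0)\neq0$ and $\Lambda(\lambda\zeta)=f^{m}(\Lambda(\zeta))$. Put $\tilde h=h\circ\Lambda$, $\tilde X_{t}=\Lambda^{-1}(X_{t})$ and $\tilde A=\Lambda^{-1}(A)$. Symmetries of $\tilde h$ are defined as for $h$, and multiplication by $\lambda$ is one of them.

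\begin{lemma}
\label{translation}
Let $p$ be ordinary, and let $\theta_{n}$ be symmetries of $\tilde h$ defined on discs exhausting $\C$. If $\theta_{n}(\zeta)\to\zeta+c$ locally uniformly, then $c=0$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} We show that the limit is a symmetry. Let $\tilde J$ be the closure of $\tilde A$. It is preserved by the $\theta_{n}$ and by their inverses, so $\tilde J+c=\tilde J$. Write $\tilde h\circ\theta_{n}=\nu_{n}\circ\tilde h$ and fix $t\in\R$. Along a subsequence, $\nu_{n}(t)\to t'\in[-\infty,+\infty]$. Since the sets $\tilde X_{x}$ are closed,
\[\tilde X_{t}+c\subset\tilde X_{x}\ \text{ for }x<t',\qquad\tilde X_{x}\subset\tilde X_{t}+c\ \text{ for }x>t'.\]
The first inclusion excludes $t'=+\infty$. If $t'=-\infty$, the second gives $\tilde J\subset\tilde X_{t}$. This is impossible, because $0\in\tilde J$ and $\tilde h(0)=-\infty$. So $t'$ is finite, and (H3) yields $\tilde X_{t}+c=\tilde X_{t'}$. The same argument applies to the inverses. Hence $t\mapsto t'$ is an increasing bijection of $\R$, as required.\medskip

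\textbf{Step 2.} Let $T\subset\C$ be the group of translations that are symmetries of $\tilde h$. It is closed by Step 1, and $\lambda T=T$. Suppose that $T\neq0$. Then $T$ is not discrete. Also $T\neq\C$, because $\tilde A$ is non-empty and has empty interior. So the identity component of $T$ is a line, and $\lambda$ is real. After rotating the variable, we may assume that this line is $\R$. Then $\tilde A=\R+iQ$, where $Q\subset\R$ has empty interior.

Let $\xi\in\Lambda^{-1}(p)$, and define $\theta$ near $\xi$ by $\Lambda\circ\theta=\Lambda$ and $\theta(\xi)=0$. Since $\xi\in\tilde J\setminus\tilde A$, infinitely many horizontal lines of $\tilde A$ accumulate at $\xi$. The map $\theta$ sends segments of these lines into $\tilde A$, hence into horizontal lines. The harmonic function $\im\theta'$ vanishes on all these segments, so it vanishes identically. Thus $\theta$ is affine with real slope.

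It follows that the group $\Gamma$ of affine maps with real slope that preserve $\Lambda$ is transitive on $\Lambda^{-1}(p)$. Since $\Lambda$ is a non-constant entire function, the slopes are $\pm1$, and the translation subgroup of $\Gamma$ is trivial or of the form $\omega\Z$. Consider the closed discrete $\Gamma$-invariant set
\[\lambda^{-1}\Lambda^{-1}(p)=\Lambda^{-1}(f^{-m}(p)).\]
The left-hand side is finite or lies in two lines parallel to $\omega\R$, so it consists of finitely many $\Gamma$-orbits. But $\Lambda$ takes infinitely many values on the right-hand side. This contradiction shows that $T=0$.
\end{proof}

\begin{proposition}
\label{discrete}
On a disc that meets $J(f)$, no sequence of distinct symmetries of $h$ converges locally uniformly to a non-constant function.
\end{proposition}

\begin{proof}
Suppose that $\tau_{k}\to\tau$ is such a sequence, and choose an ordinary point $p$ with $\tau'(p)\neq0$. Read in the coordinate $\Lambda$, the maps $\tau_{k}^{-1}\circ\tau_{k+1}$ give symmetries $\eta_{k}\neq\id$ of $\tilde h$. They converge uniformly to the identity on a disc $B(0,\delta)$.

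Suppose that $\eta_{k}(0)\neq0$ for infinitely many $k$. Choose $n_{k}\to\infty$ such that $1\leq|\lambda^{n_{k}}\eta_{k}(0)|\leq|\lambda|$. A subsequence of the maps $\lambda^{n_{k}}\eta_{k}(\lambda^{-n_{k}}\zeta)$ converges to a non-trivial translation, contradicting Lemma \ref{translation}.

Otherwise, by Schwarz's lemma, $|\eta_{k}(\zeta)-\zeta|\leq\varepsilon_{k}|\zeta|$ on $B(0,\delta)$ for large $k$, with $\varepsilon_{k}\to0$. Choose an ordinary point $p'=\Lambda(\zeta')$ with $\zeta'\neq0$ close to $0$. Replace $\eta_{k}$ by $\lambda^{n}\eta_{k}(\lambda^{-n}\zeta)$, where $n$ is so large that $\eta_{k}$ does not fix $\lambda^{-n}\zeta'$. The new maps satisfy the same estimate and move $\zeta'$. The previous case, applied at $p'$, gives a contradiction.
\end{proof}

\paragraph{Invariance.} Under $(*)$, Proposition \ref{pingpong} says that $S$ respects the sets $X_{t}$ for large $t$. We now extend this to all $t$.

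\begin{lemma}
\label{onto}
Let $g$ be a non-constant entire function, and let $\nu:\R\to\R$ satisfy $g^{-1}(X_{\nu(t)})=X_{t}$ for all $t$. Then $\nu$ is not bounded below.
\end{lemma}

\begin{proof}
Suppose it is. Replacing $g$ by some $f^{j}g$, we may assume $\nu\geq\log R$. Then $g(A)\subset X_{\log R}$, and so $g(J(f))\subset X_{\log R}$. Choose an ordinary point $p$ with $g'(p)\neq0$, and apply Lemma \ref{branch} to the orbit of $g(p)$ under $f$. For large $n$, we obtain univalent maps $\chi_{n}$ on $B(0,n)$ such that $\chi_{n}(0)=0$ and
\[f^{n}g(\Lambda(\chi_{n}(\zeta)))=f^{n}g(p)\,e^{\zeta}.\]
By hypothesis, $h$ is constant on the fibres of $f^{n}g$. Hence $\tilde h\circ\chi_{n}$ has period $2\pi i$ on its domain. This remains true after multiplying $\chi_{n}$ by a power of $\lambda$, so we may assume $1\leq|\chi_{n}'(0)|\leq|\lambda|$. By Koebe's theorem, a subsequence of $\chi_{n}$ converges to a non-zero linear map. The symmetries $\chi_{n}(\chi_{n}^{-1}(\zeta)+2\pi i)$ then contradict Lemma \ref{translation}.
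\end{proof}

\begin{proposition}
\label{invariant}
If $(*)$ holds, then each $\mu_{s}$, $s\in F$, extends to a homeomorphism of $\R$ such that $h\circ s=\mu_{s}\circ h$.
\end{proposition}

\begin{proof}
Let $I=(t_{0},+\infty)$ be the largest such interval on which every $\mu_{s}$ is defined as a continuous, strictly increasing function with $\mu_{s}(t)>t$ and $s^{-1}(X_{\mu_{s}(t)})=X_{t}$. The last identity determines $\mu_{s}(t)$, and Proposition \ref{pingpong} gives $t_{0}\leq\log R$. By composition we obtain maps $\mu_{w}:I\to I$ for $w\in S^{1}$, which depend only on the function $w$.

Suppose that $t_{0}$ is finite, and let $t_{s}=\inf\mu_{s}(I)$. Assume first that $t_{s}>t_{0}$ for every $s\in F$. A relation $uf=vs$ gives $\mu_{u}(t_{f})=\mu_{v}(t_{s})$. Hence $y=\mu_{v}^{-1}\mu_{u}\mu_{f}(t)$ is defined and exceeds $t$ for all $t$ close to $t_{0}$, and
\[X_{t}=(uf)^{-1}(X_{\mu_{u}\mu_{f}(t)})=(vs)^{-1}(X_{\mu_{v}(y)})=s^{-1}(X_{y}).\]
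This extends every $\mu_{s}$ beyond $t_{0}$, a contradiction.

So $\mu_{g}(I)=I$ for some $g\in F$, and $t_{0}<\log R$ by (\ref{mu}). Identify $I$ with $\R$ by a homeomorphism that is the identity on $[\log R,+\infty)$. Since $X^{g}=X^{f}$, the sets $X_{t}$ with $t\in I$ become the superlevel sets of a canonical height of $g$. The map $\mu_{f}$ becomes bounded below, because $\mu_{f}(t_{0})>t_{0}$. This contradicts Lemma \ref{onto} with the roles of $f$ and $g$ exchanged.

Therefore $I=\R$, and each $\mu_{s}$ is onto by Lemma \ref{onto}.
\end{proof}

\section{A comparison principle}
\label{sec:comp}

In this section we assume $(*)$, so that $h\circ w=\mu_{w}\circ h$ for all $w\in S^{1}$. We will use Proposition \ref{discrete} in the following form.

\begin{lemma}
\label{finite}
Let $a\geq\log R$, let $C>0$, and let $\mu^{-},\mu^{+}$ be homeomorphisms of $\R$. There are only finitely many holomorphic functions $\tau$ on $\{\re\zeta>a-5\}$ such that $|\tau(a-4)|\leq C$ and
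\[h(\tau(\zeta))=\mu(h(e^{\zeta}))\]
for some homeomorphism $\mu$ of $\R$ satisfying $\mu^{-}\leq\mu\leq\mu^{+}$ on $[a,+\infty)$.
\end{lemma}

\begin{proof}
On any bounded subdomain, $h\circ\tau$ has an upper bound independent of $\tau$. There, all these functions omit a common set $X_{t}$. By Montel's theorem and the bound at $a-4$, they are locally uniformly bounded. By (H1) and the inequality $\mu\geq\mu^{-}$, there is a point $\zeta_{1}$ with $e^{\zeta_{1}}\in A$ such that $|\tau(\zeta_{1})|\geq2C$ for every $\tau$. So no limit function is constant. Now apply Proposition \ref{discrete} to the maps $\tau\circ\log$ near $e^{\zeta_{1}}$.
\end{proof}

\paragraph{Pairs.} A \textit{pair} $(\alpha,\beta)$ with \textit{transition} $\mu$ consists of two non-constant holomorphic functions on $Z=\C$ or $Z=\C^{*}$, and a homeomorphism $\mu$ of $\R$, such that $h\circ\beta=\mu\circ h\circ\alpha$. A real number $a$ is \textit{admissible} for the pair if:
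\begin{itemize}
\item $a$ and $\mu(a)$ are at least $t_{*}:=\log R+5$;
\item $\alpha$ is a covering over $\{|z|>e^{a-5}\}$, and $\beta$ is a covering over $\{|z|>e^{\mu(a)-5}\}$;
\item some $z_{0}\in Z$ satisfies $|\alpha(z_{0})|\leq e^{a-5}$ and $|\beta(z_{0})|\leq e^{\mu(a)-5}$.
\end{itemize}
In that case every larger number is admissible, and $\mu(a)$ is admissible for $(\beta,\alpha)$. For $s\in F$ and $t\geq t_{*}$, (\ref{R}) and (\ref{mu}) give $M(e^{t-5},s)\leq e^{\mu_{s}(t)-5}$. It follows that, for all $u,v\in S^{1}$,
\begin{equation}
\label{adm}
a\text{ admissible for }(\alpha,\beta)\ \Longrightarrow\ \mu_{u}(a)\text{ admissible for }(u\alpha,v\beta).
\end{equation}
The transition of the latter pair is $\mu_{v}\mu\mu_{u}^{-1}$.

We write $\alpha\preceq\beta$ if $\beta$ is bounded on every subset of $Z$ on which $\alpha$ is bounded. This relation is transitive. We also note that if $\alpha$ is a covering over $\{|z|>r\}$ and $r'>r$, then $\{|\alpha|\leq r'\}$ is a deformation retract of $Z$, as one sees by lifting the radial retraction. In particular, this set is connected.

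\begin{proposition}
\label{compare}
There is an absolute constant $L$ with the following property. Let $a$ be admissible for $(\alpha,\beta)$, and suppose that $\mu(a+1)-\mu(a)\geq2L$. Then
\[|\beta|<e^{\mu(a)+L}\quad\text{on}\quad\{|\alpha|\leq e^{a-3}\},\]
and $\alpha\preceq\beta$.
\end{proposition}

\begin{proof}
Put $b=\mu(a)+L$. The connected set $\{|\alpha|\leq e^{a-3}\}$ contains $z_{0}$. For the first assertion, it is thus enough to show that it contains no point $z$ with $|\beta(z)|=e^{b}$.

Suppose that $z$ is such a point. Choose $\varphi:\{\re\zeta>\mu(a)-5\}\to Z$ with $\beta\circ\varphi=\exp$ and $\varphi(\zeta_{0})=z$, and let $\Phi=\alpha\circ\varphi$. Then $\re\zeta_{0}=b$ and $h(\Phi(\zeta))=\mu^{-1}(h(e^{\zeta}))$. By (H1), there is $\zeta_{1}$ with $|\zeta_{1}-\zeta_{0}|\leq\pi$ and $h(e^{\zeta_{1}})\geq b$. So $h(\Phi(\zeta_{1}))\geq a$, and
\begin{equation}
\label{jump}
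|e^{-a}\Phi(\zeta_{0})|\leq e^{-3},\qquad|e^{-a}\Phi(\zeta_{1})|\geq e^{-2}.
\end{equation}
On $B(\zeta_{0},L-2)$ we have $h(e^{\zeta})\leq b+L\leq\mu(a+1)$, that is, $h\circ\Phi\leq a+1$. By (H1), on this disc $e^{-a}\Phi$ omits a value of modulus $e^{2}$ and a value of modulus $e^{3}$. Schottky's theorem bounds $e^{-a}\Phi$ by an absolute constant on the disc of half the radius. Cauchy's estimate then gives $e^{-a}|\Phi(\zeta_{1})-\Phi(\zeta_{0})|=O(1/L)$, which contradicts (\ref{jump}) for large $L$.

Now let $\varphi$ range over the holomorphic maps $\{\re\zeta>a-5\}\to Z$ with $\alpha\circ\varphi=\exp$. By the first assertion and Lemma \ref{finite}, there are only finitely many functions $\beta\circ\varphi$. If $e^{a-3}\leq|\alpha(z)|\leq e^{x}$, then $\beta(z)$ is a value of one of them on the rectangle $[a-3,x]+i[-\pi,\pi]$. Hence $\alpha\preceq\beta$.
\end{proof}

The next lemma extracts a greatest common right factor of $\alpha$ and $\beta$; compare \cite{ER96}.

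\begin{lemma}
\label{factor}
In the situation of Proposition \ref{compare}, suppose that $Z=\C$. There are a pair $(P,V)$ with transition $\mu$ on a surface $Z'\in\{\C,\C^{*}\}$, and a holomorphic map $H:\C\to Z'$, such that $\alpha=PH$ and $\beta=VH$. The map $P$ is rational and proper, and $(P,V):Z'\to\C^{2}$ is the normalization of a closed analytic curve.
\end{lemma}

\begin{proof}
Identify two points of $\C$ when $(\alpha,\beta)$ parametrizes the same germ of a curve in $\C^{2}$ at both. The quotient is a Riemann surface $Z'$, the quotient map $H$ is holomorphic, and $\alpha,\beta$ descend to functions $P,V$. The surface $Z'$ is neither compact nor hyperbolic, so it is $\C$ or $\C^{*}$.

Since there are finitely many functions $\beta\circ\varphi$ in the preceding proof, $P$ has finite fibres over $\{|z|>e^{a-5}\}$. By Picard's theorem, $P$ is rational. If $P$ is finite at a puncture of $Z'$, then $V$ is bounded near it because $\alpha\preceq\beta$, and we add this puncture to $Z'$. Now $P$ is proper. The map $(P,V)$ is proper and generically injective, so it normalizes its image.

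The identity $h\circ V=\mu\circ h\circ P$ holds on $H(\C)$. It extends to the added point, since semicontinuity and (H3) give $h(z)=\limsup_{z'\to z,\,z'\neq z}h(z')$ for all $z$.
\end{proof}

Finally, an inequality at one admissible number spreads to all of them, up to one application of $\mu_{f}$.

\begin{lemma}
\label{cross}
Let $(\alpha,\beta)$ be a pair with transition $\mu$. If $\mu(a)>a$ for some admissible $a$, then $\mu_{f}(\mu(x))\geq x$ for every admissible $x$.
\end{lemma}

\begin{proof}
We first show that $f^{k}\alpha\preceq f^{k}\beta$ for all large $k$. Choose $a'$ with $a<a'<\mu(a)$. The transition of $(f^{k}\alpha,f^{k}\beta)$ maps $[\mu_{f}^{k}(a),\mu_{f}^{k}(a')]$ onto $[\mu_{f}^{k}\mu(a),\mu_{f}^{k}\mu(a')]$. By (\ref{adm}), the first interval is covered by at most $\mu_{f}^{k}(a')$ unit intervals of admissible numbers. By (H4), the length of the second, divided by $\mu_{f}^{k}(a')$, tends to infinity. For large $k$, one of the unit intervals has an image of length at least $2L$, and Proposition \ref{compare} applies.

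Suppose now that $\mu_{f}(\mu(x))<x$ for an admissible $x$. The same argument, applied to $(f\beta,\alpha)$ at $\mu_{f}(\mu(x))$, gives $f^{k+1}\beta\preceq f^{k}\alpha$ for all large $k$. Hence $f\gamma\preceq\gamma$ for $\gamma=f^{k}\beta$. This is absurd, since the open set $\{|f|<1\}$ is unbounded and $\gamma$ has dense image.
\end{proof}

\section{Proof of the Theorems}
\label{sec:proof}

The singular sets of the elements of $S$ need not be uniformly bounded. We get around this by cancelling a long common right factor, with the help of the following observation.

\begin{lemma}
\label{left}
Let $Z,Z'\in\{\C,\C^{*}\}$, let $G:Z\to Z'$ and $V:Z'\to\C$ be holomorphic, and suppose that $G$ is not rational. Let $\Delta$ be an open disc. Suppose that $VG$ maps every component of $(VG)^{-1}(\Delta)$ properly onto $\Delta$, and all but finitely many of them univalently. Then every component $U$ of $V^{-1}(\Delta)$ is mapped univalently onto $\Delta$ by $V$, and every component of $G^{-1}(U)$ is mapped properly onto $U$ by $G$.
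\end{lemma}

\begin{proof}
Each component $W$ of $G^{-1}(U)$ is a component of $(VG)^{-1}(\Delta)$, so $G:W\to U$ is proper. It is thus onto and of finite degree. By Picard's theorem there are infinitely many such $W$. For one of them $VG:W\to\Delta$ is bijective, and then so is $V:U\to\Delta$.
\end{proof}

\begin{proposition}
\label{linear}
If $(*)$ holds, then $S$ has linear growth.
\end{proposition}

\begin{proof}
The iterates of $f$ are distinct, so we only need the upper bound. We will show that every long word is obtained from an iterate of $f$ by applying one of finitely many multivalued functions.\medskip

\textbf{Step 1.} We define a substitute for the degree. For $u\in S$, let $d(u)\geq1$ be the integer such that
\[\mu_{f}^{d(u)-1}(t_{*})<\mu_{u}(t_{*})\leq\mu_{f}^{d(u)}(t_{*}).\]
Every $t\geq t_{*}$ is admissible for $(\id,\id)$. By (\ref{adm}) and Lemma \ref{cross}, applied to $(f^{d(u)-1},u)$ and to $(u,f^{d(u)+1})$,
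\begin{equation}
\label{deg}
\mu_{f}^{d(u)-2}\leq\mu_{u}\leq\mu_{f}^{d(u)+2}\quad\text{on }[t_{*},+\infty).
\end{equation}
It follows that $|d(vu)-d(v)-d(u)|\leq2$. In particular, $d$ is $O(\ell)$ on $F^{\ell}$.

Suppose that $d(v)\geq d(u)+5$. By (\ref{deg}), the transition $\mu$ of $(u,v)$ satisfies $\mu\geq\mu_{f}$ near $+\infty$. By (H4), the hypothesis of Proposition \ref{compare} holds at some admissible number, and Lemma \ref{factor} provides a pair $(P,V)$. We claim that $V$ has an essential singularity at each puncture of its domain. Otherwise $|V|\leq|P|^{j}$ near some puncture, for some $j\geq1$. For large $t$, there is a point near this puncture at which $|P|=e^{t}$ and $h\circ P\geq t$. Then (H1) gives $\mu(t)<jt+2$, contradicting (H4).\medskip

\textbf{Step 2.} We cancel right factors. By (\ref{mu}), there is $k$ such that $d(v)\geq12$ for all $v\in F^{k}$. Let $N=\max_{v\in F^{k}}d(v)$. Fix $\rho\geq R$ such that $f^{10}$ and all $v\in F^{k}$ are coverings over $\Omega=\{|z|>\rho/2\}$.

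Let $u\in F^{\ell}$ with $\ell\geq2k$. Write $u=vu'$ with $v\in F^{k}$ and $u'\in F^{\ell-k}$, and put $n=d(u')+5$. Consider
\[w_{0}=f^{n-10},\qquad w_{1}=u',\qquad w_{2}=f^{n},\qquad w_{3}=u.\]
We have $d(w_{i+1})\geq d(w_{i})+5$ for $i=0,1,2$. Step 1 gives pairs $(P_{i},V_{i})$ on surfaces $Z_{i}$, with $w_{i}=P_{i}H_{i}$ and $w_{i+1}=V_{i}H_{i}$.

Since $w_{2}=f^{10}w_{0}$, the map $(V_{0},f^{10}P_{0})$ takes its values in the curve normalized by $Z_{1}$. Since $w_{3}=vw_{1}$, the map $(V_{1},vP_{1})$ takes its values in the curve normalized by $Z_{2}$. They lift to holomorphic maps $G_{0}:Z_{0}\to Z_{1}$ and $G_{1}:Z_{1}\to Z_{2}$ with
\[P_{1}G_{0}=V_{0},\qquad V_{1}G_{0}=f^{10}P_{0},\qquad P_{2}G_{1}=V_{1},\qquad V_{2}G_{1}=vP_{1}.\]
The maps $G_{0}$ and $G_{1}$ are not rational, because $V_{0}$ and $V_{1}$ are not. The maps $P_{0}$ and $P_{1}$ are proper and have finitely many critical points. So Lemma \ref{left} applies to the second and fourth identities, for every disc $\Delta\subset\Omega$. It shows that $V_{1}$ and $V_{2}$ are coverings over $\Omega$. Applied to the third identity, it then shows that $P_{2}$ is a covering over $\Omega$.\medskip

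\textbf{Step 3.} Write $(P,V)=(P_{2},V_{2})$. We show that $|P|\leq\rho$ and $|V|\leq\rho$ at some common point of $Z_{2}$. Suppose not, so that $Z_{2}=P^{-1}(\Omega)\cup V^{-1}(\Omega)$.

Assume that $Z_{2}=\C$. By Lemma \ref{left}, every point of $\C$ has a neighbourhood $U$ such that all components of $G_{1}^{-1}(U)$ are mapped properly onto $U$. By the third and fourth identities, every critical point of $G_{1}$ is a critical point of $P_{1}$. So $G_{1}$ is a branched covering of $\C$ with finitely many critical points. Its monodromy group is transitive and is generated by finitely many permutations of finite support. Hence $G_{1}$ has finite degree and is rational, a contradiction.

Assume that $Z_{2}=\C^{*}$. The set $\{|P|\leq\rho\}$ is a deformation retract of $\C^{*}$, and it lies in a component $U$ of $V^{-1}(\Omega)$. So $U$ is not simply connected, and the covering $V:U\to\Omega$ is finite. Then $U$ is a punctured disc, and $V$ has a pole at one of the punctures of $Z_{2}$. This contradicts Step 1.\medskip

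\textbf{Step 4.} We bound the transition $\mu=\mu_{u}\mu_{f}^{-n}$ of $(P,V)$. Put $a_{0}=\log\rho+5$. By Steps 2 and 3, a number $a$ is admissible as soon as $a\geq a_{0}$ and $\mu(a)\geq a_{0}$. By (\ref{deg}), we have $\mu_{f}^{3}\leq\mu\leq\mu_{f}^{N-1}$ near $+\infty$. Lemma \ref{cross}, applied to $(f^{2}P,V)$ and to $(V,f^{N}P)$, therefore gives
\begin{equation}
\label{bounds}
\mu_{f}(a)\leq\mu(a)\leq\mu_{f}^{N+1}(a)
\end{equation}
for all admissible $a$. Taking $a=\max(a_{0},\mu^{-1}(a_{0}))$, we find $\mu(a)>a\geq a_{0}$, which forces $a=a_{0}$. So every $a\geq a_{0}$ is admissible and satisfies (\ref{bounds}).\medskip

\textbf{Step 5.} By (H4), there is an integer $j\geq1$, independent of $u$, such that
\[\mu_{f}(a_{0}+j)-\mu_{f}^{N+1}(a_{0})\geq2Lj.\]
By (\ref{bounds}), $\mu(a+1)-\mu(a)\geq2L$ for some $a\in[a_{0},a_{0}+j]$. Proposition \ref{compare} then gives $|V|\leq C$ on $\{|P|\leq e^{a_{0}-3}\}$, where $C$ is independent of $u$. By Lemma \ref{finite}, there is a finite set $\mathcal{T}$, independent of $u$, that contains $V\circ\varphi$ for every holomorphic $\varphi:\{\re\zeta>a_{0}-5\}\to Z_{2}$ with $P\circ\varphi=\exp$.

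For each $n$, fix a disc $\Delta_{n}$ on which $|f^{n}|>\rho$, and a branch $\log f^{n}$ on it. Since $f^{n}=PH_{2}$, we have $H_{2}=\varphi\circ\log f^{n}$ on $\Delta_{n}$ for some $\varphi$ as above. Thus $u=\tau\circ\log f^{n}$ on $\Delta_{n}$ for some $\tau\in\mathcal{T}$, and $u$ is determined by $(n,\tau)$. As $n=O(\ell)$, words of length at most $\ell$ represent only $O(\ell)$ functions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tits}]
Non-constant entire functions are open, so they can be cancelled on the right. The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are clear.

Assume (c), and let $f,s\in F$ be distinct. Take a non-trivial relation between them and cancel on the right as far as possible. Neither side becomes empty, because $\id\notin S$. We are left with a relation $uf=vs$ with $u,v\in S^{1}$. So $(*)$ holds, and Proposition \ref{linear} gives (a). Condition (e) also implies $(*)$, and hence (a).

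Assume (a), and let $B_{n}=F\cup\cdots\cup F^{n}$. Along a subsequence, $\#B_{n+1}/\#B_{n}\to1$. For $s\in F$, right multiplication by $s$ maps $B_{n}$ injectively into $B_{n+1}$. So along this subsequence, any weak-$*$ cluster point of the averages over $B_{n}$ is a right invariant mean. This proves (d). Finally, such a mean gives mass $1$ to every set $Su$, so (d) implies (e).
\end{proof}

\begin{proof}[Proof of Theorem \ref{pairs}]
Suppose that $f$ and $g$ are not independent, and let $F=\{f,g\}$. As above, $(*)$ holds and $S$ has linear growth. The $\ell^{2}$ words $f^{i}g^{j}$ with $1\leq i,j\leq\ell$ represent $O(\ell)$ functions, so two of them coincide. They have different exponents of $g$, and cancellation gives $f^{i}g^{n}=f^{i+m}$ with $n\geq1$. Then $\mu_{g}^{n}=\mu_{f}^{m}$, so $m\geq1$. In the same way, $g^{j}f^{m'}=g^{j+n'}$ for some $j,m',n'\geq1$. Since $\mu_{g}^{nm'}=\mu_{f}^{mm'}=\mu_{g}^{n'm}$, we have $nm'=n'm$.

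By induction, $f^{i}g^{kn}=f^{i+km}$ and $g^{j}f^{km'}=g^{j+kn'}$ for all $k\geq1$. The required relations follow with $p=kmm'$ and $q=knm'$, where $k$ is so large that $p\geq i$ and $q\geq j$.

Finally, $f^{p}g^{kq}=f^{(k+1)p}$ for all $k$. Since $f^{p}$ is bounded on bounded sets, $I(f)\subset I(g^{q})=I(g)$. By symmetry $I(f)=I(g)$. The Julia set is the boundary of the escaping set \cite{Ere89}, so $J(f)=J(g)$.
\end{proof}

\begin{remark}
Both theorems fail as stated if the singular sets are allowed to be unbounded. For $f(z)=z+\sin z$ and $g=f+2\pi$, we have $f^{i}g^{j}=g^{j}f^{i}=f^{i+j}+2\pi j$. These functions generate a semigroup of quadratic growth and satisfy no relation of the form $f^{p}g^{q}=f^{2p}$. Our arguments do not decide whether every finitely generated semigroup of entire functions has polynomial growth or contains a free semigroup of rank $2$.
\end{remark}

\end{document}
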